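\documentclass[11pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\title{Hankel determinants of Bessel polynomials\\ and the magnitude of odd balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every Hankel determinant $H$ of Bessel polynomials we show that
$H(x)H(y)$ has nonnegative coefficients when it is expanded in $x+y$ and
$xy$. The proof rests on a matrix version of Macdonald's product formula
and gives the coefficients explicitly. It follows that the numerator and
the denominator of the magnitude function of an odd-dimensional Euclidean
ball have log-concave coefficients, a property observed numerically by
Willerton, and that this function has neither zeros nor poles in the
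closed right half-plane.
\end{abstract}

\noindent
2020 {\em Mathematics Subject Classification}:\\
primary 33C10; secondary 05A20, 30C15, 51F99

\noindent
Keywords: Bessel polynomials, Hankel determinants, magnitude,
log-concavity, Hurwitz stability

\section{Introduction}

The determinants studied here are built from the (reverse) Bessel
polynomials
\begin{equation}\label{eq:theta}
\theta_n(x)=\sum_{k=0}^n b_{n,k}x^k,\qquad
b_{n,k}=\frac{(2n-k)!}{2^{n-k}(n-k)!\,k!},
\end{equation}
in the normalization of \cite{Gr}. Thus
\[
\theta_0(x)=1,\quad \theta_1(x)=x+1,\quad \theta_2(x)=x^2+3x+3 .
\]
We extend the sequence to negative indices by
$\theta_{-n-1}(x)=x^{-2n-1}\theta_n(x)$ and put
\begin{equation}\label{eq:H}
H_{m,n}(x)=\det\bigl[\theta_{n-m+1+i+j}(x)\bigr]_{i,j=0}^{m-1},
\qquad m\ge1,\ n\in\mathbb Z .
\end{equation}
For $x>0$ this is a Hankel determinant of moments of a positive density,
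see (\ref{eq:moments}), and hence it is positive. It is a Laurent
polynomial, so there is a unique polynomial $P_{m,n}$ with $P_{m,n}(0)>0$
which differs from $H_{m,n}$ by an integer power of $x$. Reversing the
order of rows and columns gives
\begin{equation}\label{eq:sym}
H_{m,-n-1}(x)=x^{-(2n+1)m}H_{m,n}(x),\qquad P_{m,-n-1}=P_{m,n}.
\end{equation}

We solve three problems about $P=P_{m,n}$, for all $m$ and $n$:

\begin{enumerate}
\item nonnegativity and explicit values of the coefficients $c_{j,k}$ in
\begin{equation}\label{eq:pb1}
P(x)P(y)=\sum_{j,k\ge0}c_{j,k}\,(x+y)^j(xy)^k,
\end{equation}
\item absence of zeros of $P$ in the half-plane $\Re x\ge0$,
\item log-concavity of the sequence of coefficients of $P$.
\end{enumerate}

Problem 1 is the key to the other two, which come from metric geometry.
The magnitude of a finite subset $A$ of $\mathbb R^d$ is the sum of the
entries of the inverse of the matrix $[e^{-|a-b|}]_{a,b\in A}$, and the
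magnitude of a compact set is the supremum over its finite subsets, see
Leinster \cite{L}. Let $\mathcal M_d(R)$ be the magnitude of a ball of
radius $R$ in $\mathbb R^d$. Barcel\'o and Carbery \cite{BC} proved that
$\mathcal M_d$ is a rational function when $d$ is odd, and Willerton
\cite{W} identified it. In our notation his formula is
\begin{equation}\label{eq:Will}
\mathcal M_d(R)=\frac{H_{m,m}(R)}{d!\,R\,H_{m,m-2}(R)},\qquad d=2m-1 .
\end{equation}
Up to constant factors, Willerton's numerator and denominator are
therefore $P_{m,m}$ and $P_{m,m-2}$. For instance
$\mathcal M_3(R)=(R^3+6R^2+12R+6)/6$ and
\[
\mathcal M_5(R)=\frac{R^6+18R^5+135R^4+525R^3+1080R^2+1080R+360}{120(R+3)} .
\]
By counting Schr\"oder paths Willerton showed that both polynomials have
positive coefficients. His computer experiments pointed to two further
properties, which were left unproved: the coefficients are log-concave,
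and the zeros lie in the left half-plane, apparently even in the sector
$|\arg(-R)|<\pi/4$. The location of the poles is also of interest because
Gimperlein and Goffeng \cite{GG} interpret the poles of a magnitude
function as a kind of scattering resonances. We prove the log-concavity
in a stronger form, and we prove the statement about the half-plane. We
do not prove the statement about the sector, see Remark \ref{rem:sector}.

We know of no earlier proof of either property for all odd dimensions.
For $m=1$ the location of the zeros is classical \cite{Gr}. Coefficientwise
positivity of Hankel minors of Bessel polynomials is known, see \cite{Z}
and its references, but positivity of the coefficients of a polynomial of
degree $g$ excludes zeros only from the sector $|\arg x|<\pi/g$. The
closest stability results concern other families: extended Tur\'an
expressions of Bessel polynomials are treated by Newton and Zeng
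\cite{NZ}, and Hankel determinants of Laguerre polynomials in \cite{HL}.

Our approach comes from the work of Berg and Vignat \cite{BV} on the
linearization of products of Bessel polynomials. They insert the
polynomial $\theta_n$ into Macdonald's integral for $K_\nu(x)K_\nu(y)$,
where the exponential factors combine to a function of $x+y$, and obtain
\begin{equation}\label{eq:BV}
\theta_n(x)\theta_n(y)=\sum_{k=0}^n b_{n,k}\,(xy)^k\,\theta_{n-k}(x+y).
\end{equation}
This solves problem 1 for $m=1$. We carry out the same computation on the
cone of positive definite matrices. The role of $\theta_{n-k}$ is then
taken by certain multiple integrals, and it has to be shown that these are
polynomials with nonnegative coefficients. Here we use a second device of
\cite{BV}: differentiation of a Bessel polynomial produces a recursion
with positive coefficients. The use of a product $f(x)f(\bar x)$ to exclude
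zeros is familiar from Bondesson's theory of hyperbolically completely
monotone functions \cite{B}.

The results are stated in section 2 and proved in section 3. Section 4
gives an application to a boundary value problem in which all the
determinants (\ref{eq:H}) with $n\ge0$ occur.

\section{Results}

\subsection{Solution of problem 1}

We need three lower triangular matrices with rows and columns indexed by
$0,1,2,\ldots$. The first is $B=[b_{n,k}]$, where $b_{n,k}=0$ for $k>n$.
The others are $E(u)=[\binom jk u^{j-k}]$ and $\Lambda=[\lambda_{k,a}]$,
where
\[
\lambda_{k,a}=\frac{k!}{2^k}\binom{k-1}{a-1},\quad 1\le a\le k,\qquad
\lambda_{0,0}=1,
\]
and all other entries of $\Lambda$ vanish. Let
\[
\Gamma(u)=B\,E(u)\,\Lambda .
\]
The minor of a matrix $C$ with row set $I$ and column set $K$, both taken
in increasing order, is denoted $C_{I,K}$. We write $\|K\|$ for the sum of
the elements of $K$ and $r-K=\{r-k:k\in K\}$. Finally, $\mathcal A_m$ is
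the family of $m$-element subsets of $\{0,1,2,\ldots\}$ which are disjoint
unions of pairs $\{a,a+1\}$ and, if $m$ is odd, of the set $\{0\}$.

\begin{thm}\label{thm:1}
Let $m\ge1$, $n\ge0$, $r=n+m-1$ and $I=\{n,\ldots,r\}$, and put
$\kappa_m=\prod_{j=0}^{m-1}2^jj!$. Then
\begin{equation}\label{eq:main}
H_{m,n}(x)H_{m,n}(y)=\kappa_m\sum_K B_{I,K}\,(xy)^{\|K\|-m(m-1)}
\sum_{A\in\mathcal A_m}\Gamma(x+y)_{r-K,A},
\end{equation}
where $K$ runs through the $m$-element subsets of $\{0,\ldots,r\}$ and only
finitely many terms are nonzero. Each $B_{I,K}$ is nonnegative, and each
$\Gamma(u)_{r-K,A}$ is a polynomial in $u$ with nonnegative coefficients.

In particular, the coefficients $c_{j,k}$ in (\ref{eq:pb1}) are
nonnegative for all $m\ge1$ and $n\in\mathbb Z$.
\end{thm}

For $m=1$ formula (\ref{eq:main}) reduces to (\ref{eq:BV}). For
$P(x)=P_{2,2}(x)=x^3+6x^2+12x+6$ it gives, with $u=x+y$ and $v=xy$,
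\[
P(x)P(y)=6(u^3+6u^2+12u+6)+(12u^2+54u+72)v+(6u+12)v^2+v^3 .
\]

\subsection{Solution of problem 2 and a geometric interpretation}

\begin{thm}\label{thm:2}
For $P=P_{m,n}$ and $\Re x\ge0$ we have
\[
|P(x)|^2\ge P(0)\,P(2\Re x)\ge P(0)^2 .
\]
Hence every zero of $P$ has negative real part.
\end{thm}

Together with (\ref{eq:Will}) this gives the following.

\begin{cor}
For every odd $d$, all zeros and all poles of the magnitude function
$\mathcal M_d$ lie in the half-plane $\Re R<0$.
\end{cor}

\subsection{Solution of problem 3}

\begin{thm}\label{thm:3}
Write $P_{m,n}(x)=a_0+a_1x+\cdots+a_gx^g$ with $a_g\ne0$. Then all $a_k$
are positive and
\begin{equation}\label{eq:lc}
a_k^2\ge\left(1+\frac1{\min(k,g-k)}\right)a_{k-1}a_{k+1},\qquad 0<k<g .
\end{equation}
\end{thm}

\begin{cor}
For every odd $d$, the coefficients of Willerton's numerator and
denominator of $\mathcal M_d$ form strictly log-concave, and hence unimodal,
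sequences.
\end{cor}

The factor in (\ref{eq:lc}) is the largest possible one which depends only
on $\min(k,g-k)$. In fact, for $P_{1,n}=\theta_n$ we find
\[
\frac{a_k^2}{a_{k-1}a_{k+1}}
=\frac{k+1}{k}\cdot\frac{n-k+1}{n-k}\cdot\frac{2n-k}{2n-k+1},
\]
and we can let $n\to\infty$ with $k$ or $n-k$ fixed.

\begin{rem}\label{rem:sector}
{\rm For $p(x)=1+bx+cx^2$ with $b,c>0$ we have
\[
p(x)p(y)=1+bu+cu^2+(b^2-2c)v+bc\,uv+c^2v^2 .
\]
The coefficients are nonnegative precisely when the zeros of $p$ satisfy
$|\arg(-x)|\le\pi/4$. So for $P_{m,m}$ and $P_{m,m-2}$ the nonnegativity
in Theorem \ref{thm:1} is what the sector seen in the experiments would
imply for the coefficients. The converse implication fails in higher
degree, as the polynomials $\theta_n$ with large $n$ show. Whether the zeros
of $P_{m,m}$ and $P_{m,m-2}$ always lie in that sector is not decided here.}
\end{rem}

\section{Proofs}

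\subsection{Generalities about Bessel polynomials}

For $u>0$ let
\[
\rho_u(s)=\frac1{\sqrt{2\pi s}}\exp\left(u-\frac s2-\frac{u^2}{2s}\right),
\qquad s>0 .
\]
The formulas
$\int_0^\infty s^{\nu-1}e^{-(s+u^2/s)/2}\,ds=2u^\nu K_\nu(u)$ and
$2u^{n+\frac12}K_{n+\frac12}(u)=\sqrt{2\pi}\,e^{-u}\theta_n(u)$, see
\cite{Gr,Wa}, show that $\rho_u$ is a probability density with moments
\begin{equation}\label{eq:moments}
\int_0^\infty s^n\rho_u(s)\,ds=\theta_n(u),\qquad n\in\mathbb Z .
\end{equation}
Differentiation with respect to $u$ and integration by parts in $s$ give,
for all $n\in\mathbb Z$,
\begin{equation}\label{eq:dif}
\theta_n'(x)=\theta_n(x)-x\theta_{n-1}(x),
\end{equation}
\begin{equation}\label{eq:rec}
\theta_n(x)=(2n-1)\theta_{n-1}(x)+x^2\theta_{n-2}(x).
\end{equation}
For $z<\frac12$ put $\alpha=\sqrt{1-2z}$ and $\omega=1-\alpha$. The
substitution $s\mapsto s/\alpha^2$ yields
\begin{equation}\label{eq:mgf}
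\varphi(z):=\int_0^\infty e^{zs}\rho_u(s)\,ds=\frac{e^{u\omega}}{\alpha}.
\end{equation}
By (\ref{eq:moments}) the Taylor series of $\varphi$ is
$\sum_l\theta_l(u)z^l/l!$. Comparing powers of $u$ we get
\begin{equation}\label{eq:column}
\frac{\omega^k}{k!\,\alpha}=\sum_{l\ge k}b_{l,k}\frac{z^l}{l!}.
\end{equation}

A matrix is called totally nonnegative if all its minors are nonnegative.
By the Cauchy--Binet formula this property is preserved under products.

\begin{lemma}\label{lem:TN}
The matrix $B$ is totally nonnegative, and every minor of $\Gamma(u)$ is a
polynomial in $u$ with nonnegative coefficients.
\end{lemma}

{\it Proof:} Put $\beta_{l,k}=k!\,b_{l,k}=\theta_l^{(k)}(0)$. For $l\ge1$
we differentiate (\ref{eq:dif}) $k$ times at $0$ and find
$\beta_{l,k}=\beta_{l,k+1}+k\beta_{l-1,k-1}$, where the last term is absent
for $k=0$. Therefore
\[
\beta_{l,k}=\sum_{j\ge\max(k,1)}j\,\beta_{l-1,j-1},\qquad l\ge1 .
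\]
For the sections $\beta^{(N)}=[\beta_{l,k}]_{l,k=0}^N$ this means
\[
\beta^{(N)}=\begin{pmatrix}1&0\\0&\beta^{(N-1)}\end{pmatrix}
\mathrm{diag}(1,1,2,\ldots,N)\;T,
\]
where $T$ has the entry $1$ on and below the diagonal and $0$ above it.
Now $T$ is a product of bidiagonal matrices with nonnegative entries, so
it is totally nonnegative. By induction the same holds for all
$\beta^{(N)}$, and hence for $B$.

The sections of the Pascal matrix $E(1)$ are also products of nonnegative
bidiagonal matrices. Since $E(u)_{J,K}=u^{\|J\|-\|K\|}E(1)_{J,K}$, every
minor of $E(u)$ is a monomial with nonnegative coefficient. The matrix
$\Lambda$ arises from the block diagonal matrix $1\oplus E(1)$ by
multiplying the rows by positive numbers, so it is totally nonnegative.
The assertion about $\Gamma(u)$ follows from the Cauchy--Binet formula.
$\square$

\subsection{Macdonald's formula for matrices}

Fix $m\ge1$, $n\ge0$, and put $\nu=n+\frac12$ and $M=m(m-1)/2$. We write
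$\Delta(s)=\prod_{i<j}(s_j-s_i)$ and
$\mathcal C=\{s\in\mathbb R^m:0<s_1<\cdots<s_m\}$. We shall use
Andr\'eief's identity
\[
\int_{\mathcal C}\det[f_i(s_j)]\det[g_i(s_j)]\,ds
=\det\left[\int_0^\infty f_i(s)g_j(s)\,ds\right].
\]

Let $\Omega$ be the cone of positive definite Hermitian $m\times m$
matrices, with unit matrix $\mathbf 1$ and Lebesgue measure $dX$. The maps
$X\mapsto gXg^*$ and $X\mapsto X^{-1}$ have the Jacobians $|\det g|^{2m}$
and $(\det X)^{-2m}$, so both preserve the measure
$d\mu(X)=C(\det X)^{-m}dX$. By Weyl's integration formula the constant $C$
can be chosen such that
\begin{equation}\label{eq:Weyl}
\int_\Omega f\,d\mu=\int_{\mathcal C}\left(\int_{U(m)}
f\bigl(U\mathrm{diag}(s)U^*\bigr)\,dU\right)\Delta(s)^2
\prod_{i=1}^m\frac{s_i^{-m}\,ds_i}{\sqrt{2\pi}}
\end{equation}
for $f\ge0$, where $dU$ is the normalized Haar measure. For $Z\in\Omega$
define
\[
\mathcal K(Z)=\int_\Omega(\det X)^\nu
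\exp\left(-\tfrac12\tr(X+Z^2X^{-1})\right)d\mu(X).
\]
This is the Hermitian version of a Bessel function of matrix argument
introduced by Herz \cite{H}. It depends only on the eigenvalues of $Z$.

\begin{lemma}\label{lem:K}
For $x>0$ we have $\mathcal K(x\mathbf 1)=e^{-mx}H_{m,n}(x)$. If $Z$ has
distinct eigenvalues $z_1,\ldots,z_m$, then
\begin{equation}\label{eq:Kdet}
\mathcal K(Z)=\kappa_m\,e^{-(z_1+\cdots+z_m)}\,
\frac{\det[\theta_{n+j-1}(z_i)]_{i,j=1}^m}{\Delta(z_1^2,\ldots,z_m^2)} .
\end{equation}
\end{lemma}

{\it Proof:} By (\ref{eq:Weyl}),
\[
\mathcal K(x\mathbf 1)=e^{-mx}\int_{\mathcal C}\Delta(s)^2
\prod_i s_i^{n-m+1}\rho_x(s_i)\,ds,
\]
and the first assertion follows from Andr\'eief's identity and
(\ref{eq:moments}).

For the second we use the formula of Harish-Chandra and Itzykson--Zuber
\cite{IZ}: if the real vectors $p$ and $q$ both have distinct entries, then
\[
\int_{U(m)}\exp\tr\bigl(\mathrm{diag}(p)\,U\mathrm{diag}(q)U^*\bigr)\,dU
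=\Bigl(\prod_{j=0}^{m-1}j!\Bigr)\frac{\det[e^{p_iq_j}]}{\Delta(p)\Delta(q)} .
\]
Take $p_i=z_i^2$ and $q_j=-1/(2s_j)$, so that
$\Delta(q)=2^{-M}\Delta(s)\prod_js_j^{1-m}$. Then (\ref{eq:Weyl}) gives
\[
\mathcal K(Z)=\frac{\kappa_m}{\Delta(z_1^2,\ldots,z_m^2)}
\int_{\mathcal C}\Delta(s)\det\bigl[e^{-z_i^2/(2s_j)}\bigr]
\prod_j\frac{s_j^{n}e^{-s_j/2}\,ds_j}{\sqrt{2\pi s_j}},
\]
and Andr\'eief's identity and (\ref{eq:moments}) lead to (\ref{eq:Kdet}).
$\square$

\medskip
For $m=1$ the next lemma is Macdonald's formula in the form used in
\cite{BV}. The change of variables in the proof is a variant of the one
behind the Matsumoto--Yor property for matrices \cite{LW}.

\begin{lemma}\label{lem:Mac}
For $x,y>0$ we have
\[
\mathcal K(x\mathbf 1)\mathcal K(y\mathbf 1)=\int_\Omega(\det S)^\nu
\exp\left(-\tfrac12\tr\bigl(S+(x^2+y^2)S^{-1}\bigr)\right)
\mathcal K(xyS^{-1})\,d\mu(S).
\]
\end{lemma}

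{\it Proof:} In the integral for $\mathcal K(y\mathbf 1)$ we write the
variable of integration as $y^2Y^{-1}$. The left-hand side becomes
\begin{equation}\label{eq:double}
y^{2\nu m}\iint\left(\frac{\det X}{\det Y}\right)^{\nu}
e^{-\frac12\tr(X+Y+x^2X^{-1}+y^2Y^{-1})}\,d\mu(X)\,d\mu(Y).
\end{equation}
The equations
\[
X=S^{1/2}(\mathbf 1+W^{-1})^{-1}S^{1/2},\qquad
Y=S^{1/2}(\mathbf 1+W)^{-1}S^{1/2}
\]
define a bijection $(S,W)\mapsto(X,Y)$ of $\Omega\times\Omega$, with
$X+Y=S$ and $\det X/\det Y=\det W$. The Jacobians recalled above give
\[
dX\,dY=dS\,dY=(\det S)^m\det(\mathbf 1+W)^{-2m}\,dS\,dW,
\]
while $\det X\det Y=(\det S)^2\det W\det(\mathbf 1+W)^{-2}$. Hence
$d\mu(X)\,d\mu(Y)=d\mu(S)\,d\mu(W)$. All integrands are positive, so
(\ref{eq:double}) equals
\[
\int_\Omega e^{-\frac12\tr(S+(x^2+y^2)S^{-1})}\,J(S)\,d\mu(S),
\]
where
\[
J(S)=y^{2\nu m}\int_\Omega(\det W)^\nu
e^{-\frac12\tr(y^2S^{-1}W+x^2S^{-1}W^{-1})}\,d\mu(W).
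\]
The substitution $W=y^{-2}S^{1/2}VS^{1/2}$ shows that
$J(S)=(\det S)^\nu\mathcal K(xyS^{-1})$. $\square$

\subsection{A multiple moment formula}

When (\ref{eq:Kdet}) is inserted in Lemma \ref{lem:Mac}, the Vandermonde
determinants leave the bounded antisymmetric factor
\[
\sigma(s_1,\ldots,s_m)=\prod_{i<j}\frac{s_j-s_i}{s_j+s_i}.
\]
For a set $L=\{l_1<\cdots<l_m\}$ of nonnegative integers and $u>0$ we
therefore consider
\begin{equation}\label{eq:G}
G_L(u)=\int_{\mathcal C}\sigma(s)\det\bigl[s_i^{l_j}\bigr]
\prod_i\rho_u(s_i)\,ds
=\int_{(0,\infty)^m}\sigma(s)\prod_is_i^{l_i}\rho_u(s_i)\,ds .
\end{equation}
These moments can be computed because $\sigma$ reappears in their
generating function.

\begin{lemma}\label{lem:Pf}
Let $z_1,\ldots,z_m<\frac12$ and $\alpha_i=\sqrt{1-2z_i}$. Then
\[
\int_{(0,\infty)^m}\sigma(s)\prod_ie^{z_is_i}\rho_u(s_i)\,ds
=\sigma\left(\frac1{\alpha_1},\ldots,\frac1{\alpha_m}\right)
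\prod_i\varphi(z_i).
\]
\end{lemma}

{\it Proof:} For $m=1$ this is (\ref{eq:mgf}). Let $m=2$, call the
left-hand side $F$, and put $h=\varphi(z_1)\varphi(z_2)$ and
$\partial_i=\partial/\partial z_i$. Differentiation under the integral
sign gives
\[
(\partial_1+\partial_2)F=(\partial_2-\partial_1)h .
\]
The right-hand side of the lemma is $\tau h$, where
\[
\tau=\frac{\alpha_1-\alpha_2}{\alpha_1+\alpha_2}
=\frac{2(z_2-z_1)}{(\alpha_1+\alpha_2)^2}.
\]
From $\partial_i\alpha_i=-1/\alpha_i$ we get
\[
\partial_ih=\left(\frac u{\alpha_i}+\frac1{\alpha_i^2}\right)h,\qquad
(\partial_1+\partial_2)\tau=\frac{2\tau}{\alpha_1\alpha_2}.
\]
With $w=1/\alpha_1+1/\alpha_2$ we have $\tau w=1/\alpha_2-1/\alpha_1$, and
therefore
\[
(\partial_1+\partial_2)(\tau h)=\tau w(u+w)h
=\left(\frac1{\alpha_2}-\frac1{\alpha_1}\right)(u+w)h
=(\partial_2-\partial_1)h .
\]
So $F-\tau h$ is constant along $t\mapsto(z_1-t,z_2-t)$, $t\ge0$. Since
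$|F-\tau h|\le2h$ and $h\to0$ as $t\to\infty$, we conclude that $F=\tau h$.

For general $m$ we use Schur's Pfaffian identity \cite[III.8]{M}. It says
that
\[
\sigma(s_1,\ldots,s_m)=\sum_\pi\varepsilon(\pi)
\prod_{\{i<j\}\in\pi}\frac{s_j-s_i}{s_j+s_i},
\]
where $\pi$ runs through the collections of $\lfloor m/2\rfloor$ disjoint
pairs from $\{1,\ldots,m\}$, and the signs $\varepsilon(\pi)$ do not depend
on $s$. (The odd case follows from the even case by letting one variable
tend to infinity.) The integral of each term is a product of integrals of
the types $m=2$ and $m=1$. Evaluating them replaces every $s_i$ by
$1/\alpha_i$ and produces the factor $\prod_i\varphi(z_i)$. A second use of
Schur's identity gives the result. $\square$

\begin{lemma}\label{lem:G}
We have $G_L(u)=\sum_{A\in\mathcal A_m}\Gamma(u)_{L,A}$, and only sets
$A\subseteq\{0,\ldots,l_m\}$ contribute.
\end{lemma}

{\it Proof:} Put
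\[
c=c(z)=\frac{1-\alpha}{1+\alpha}=\frac{\omega}{2-\omega},\qquad c_i=c(z_i).
\]
This is a power series in $z$ without constant term, and
$(\alpha_i-\alpha_j)/(\alpha_i+\alpha_j)=(c_j-c_i)/(1-c_ic_j)$. By
Littlewood's identity \cite[I.5, Example 5]{M},
$\prod_{i<j}(1-c_ic_j)^{-1}$ is the sum of the Schur polynomials in
$c_1,\ldots,c_m$ over all partitions whose columns have even length.
Multiplying by $\Delta(c_1,\ldots,c_m)$ we can write this as
\[
\prod_{i<j}\frac{c_j-c_i}{1-c_ic_j}
=\sum_{A\in\mathcal A_m}\det\bigl[c_i^{a_j}\bigr],\qquad
A=\{a_1<\cdots<a_m\}.
\]
The Taylor series at $0$ of the function in Lemma \ref{lem:Pf} is thus
\begin{equation}\label{eq:series}
\sum_{A\in\mathcal A_m}\det\bigl[c(z_i)^{a_j}\varphi(z_i)\bigr].
\end{equation}
The binomial series gives $c^a=\sum_k\lambda_{k,a}\omega^k/k!$, so that
$c^ae^{u\omega}=\sum_j(E(u)\Lambda)_{j,a}\,\omega^j/j!$. After division by
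$\alpha$, formula (\ref{eq:column}) yields
\[
c(z)^a\varphi(z)=\sum_{l\ge a}\Gamma(u)_{l,a}\frac{z^l}{l!}.
\]
By (\ref{eq:G}), $G_L(u)$ is the coefficient of $\prod_iz_i^{l_i}/l_i!$ in
(\ref{eq:series}), and the assertion follows. $\square$

\subsection{Proof of Theorem \ref{thm:1}}

Both sides of (\ref{eq:main}) are Laurent polynomials, so we may assume
$x,y>0$. Put $u=x+y$ and $v=xy$. We apply (\ref{eq:Weyl}) to the integral in
Lemma \ref{lem:Mac} and insert (\ref{eq:Kdet}) with $z_i=v/s_i$. As in
\cite{BV}, the factor $e^{-v/s_i}$ changes $x^2+y^2$ into $u^2$ in the
exponent. Moreover
\[
\frac{\Delta(s)^2}{\Delta(z_1^2,\ldots,z_m^2)}
=(-1)^Mv^{-2M}\sigma(s)\prod_is_i^{2m-2},
\]
so the total power of $s_i$ is $\nu-m+(2m-2)=r-\frac12$. Using the first
part of Lemma \ref{lem:K} on the left-hand side and multiplying by
$e^{mu}$, we arrive at
\[
H_{m,n}(x)H_{m,n}(y)=\frac{\kappa_m}{v^{2M}}\int_{\mathcal C}\sigma(s)\,
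(-1)^M\det\bigl[s_i^r\,\theta_{n+j-1}(v/s_i)\bigr]\prod_i\rho_u(s_i)\,ds .
\]
By (\ref{eq:theta}) and the Cauchy--Binet formula,
\[
\det\bigl[s_i^r\,\theta_{n+j-1}(v/s_i)\bigr]
=\sum_KB_{I,K}\,v^{\|K\|}\det\bigl[s_i^{r-k_j}\bigr],\qquad
K=\{k_1<\cdots<k_m\}.
\]
The exponents $r-k_j$ are nonnegative and decreasing, and putting them in
increasing order cancels the sign $(-1)^M$. Hence
\[
H_{m,n}(x)H_{m,n}(y)=\kappa_m\sum_KB_{I,K}\,v^{\|K\|-2M}G_{r-K}(u).
\]
Now (\ref{eq:main}) follows from Lemma \ref{lem:G}, and the statements
about signs follow from Lemma \ref{lem:TN}.

The product $P_{m,n}(x)P_{m,n}(y)$ differs from (\ref{eq:main}) by a power
of $v$. Since $u$ and $v$ are algebraically independent, the $c_{j,k}$ are
the coefficients of (\ref{eq:main}) up to a shift of $k$, so they are
nonnegative. Negative $n$ are covered by (\ref{eq:sym}). $\square$

\subsection{Proof of Theorem \ref{thm:2}}

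Setting $y=0$ in (\ref{eq:pb1}) we find $P(0)P(x)=\sum_jc_{j,0}x^j$.
Setting $y=\bar x$, where $\Re x\ge0$, we obtain from Theorem \ref{thm:1}
\[
|P(x)|^2=\sum_{j,k}c_{j,k}(2\Re x)^j|x|^{2k}
\ge\sum_jc_{j,0}(2\Re x)^j=P(0)P(2\Re x),
\]
and the last sum is at least $c_{0,0}=P(0)^2>0$. $\square$

\medskip
For the corollary it only remains to consider $R=0$, where
$\mathcal M_d(0)=1$ by \cite{BC}.

\subsection{Proof of Theorem \ref{thm:3}}

By Theorem \ref{thm:2}, $P$ is a positive constant times a product of
linear and quadratic polynomials with positive coefficients. Hence all
$a_k$ are positive.

Let $0<k<g$. The homogeneous part of degree $2k$ of (\ref{eq:pb1}) is
\[
\sum_ja_ja_{2k-j}\,x^jy^{2k-j}=\sum_{i=0}^kc_{2i,k-i}\,(x+y)^{2i}(xy)^{k-i}.
\]
The $i$th term on the right has degree $k+i$ in $x$, and no cancellation
is possible because the $c_{2i,k-i}$ are nonnegative. So only terms with
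$i\le\min(k,g-k)$ occur. Comparing the coefficients of $x^ky^k$ and of
$x^{k+1}y^{k-1}$ we get
\[
a_k^2=\sum_ic_{2i,k-i}\binom{2i}{i},\qquad
a_{k-1}a_{k+1}=\sum_ic_{2i,k-i}\binom{2i}{i}\frac{i}{i+1}.
\]
Since $i/(i+1)$ increases with $i$, this proves (\ref{eq:lc}). $\square$

\section{The exterior Dirichlet problem}

The magnitude of a ball in $\mathbb R^d$, $d$ odd, is computed in
\cite{BC,GG} from a radial solution of $(R^2-\nabla^2)^mf=0$ outside the
ball, with $m=(d+1)/2$. Because Theorem \ref{thm:2} holds for all $m$ and
$n$, it gives a uniqueness theorem for every power $m$ and without any
assumption of symmetry.

\begin{thm}\label{thm:4}
Let $d\ge3$ be odd, $m\ge1$ and $\Re R>0$. Let $f$ be a bounded function of
class $C^{2m}$ on $\{\xi\in\mathbb R^d:|\xi|\ge1\}$ which satisfies
$(R^2-\nabla^2)^mf=0$. If $f$ and its first $m-1$ normal derivatives vanish
on the unit sphere, then $f=0$.
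\end{thm}

{\it Proof:} Let $Y$ be a spherical harmonic of degree $\ell$, put
$n=\ell+(d-3)/2$, and write the component of $f$ along $Y$ as
$t^{2-d-\ell}F(t)Y$, where $t=|\xi|$. It is enough to show that $F=0$.
Since $t^{2-d-\ell}Y$ is harmonic, $F$ satisfies
\[
D^mF=0,\qquad D=R^2-\frac{d^2}{dt^2}+\frac{2n}{t}\frac{d}{dt}.
\]
Put $F_k(t)=e^{-Rt}\theta_k(Rt)$ for $k\in\mathbb Z$. From (\ref{eq:dif}) and
(\ref{eq:rec}) we get
\begin{equation}\label{eq:lower}
\frac1tF_k'=-R^2F_{k-1},\qquad F_k''-\frac{2k}{t}F_k'=R^2F_k,
\end{equation}
and hence $DF_{n+j}=2jR^2F_{n+j-1}$. So $F_n,\ldots,F_{n+m-1}$ are solutions
of $D^mF=0$. Together with the functions obtained by changing $R$ into
$-R$ they form a basis of the $2m$-dimensional space of solutions. As $F$
grows at most polynomially and $\Re R>0$, it follows that
$F=\sum_{j=0}^{m-1}\gamma_jF_{n+j}$ for some constants $\gamma_j$.

The boundary conditions say that $(t^{-1}d/dt)^iF$ vanishes at $t=1$ for
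$i=0,\ldots,m-1$. By (\ref{eq:lower}) this means
\[
\sum_{j=0}^{m-1}\gamma_j\,\theta_{n+j-i}(R)=0,\qquad i=0,\ldots,m-1 .
\]
The determinant of this system is $\pm H_{m,n}(R)$, which is different from
zero by Theorem \ref{thm:2}. Hence all $\gamma_j$ vanish. $\square$

\end{document}
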